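# Strict Stability of the TAP States at the Boundary $c_2=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The annealed complexity of the TAP solutions obeying both of Plefka's criteria $c_1>0$ and $c_2>0$ is derived rigorously, together with the lowest Hessian eigenvalue of the dominant solutions. Plefka found numerically that the maximum of this complexity sticks at $c_2=0$ at low temperatures, and inferred marginal stability. The opposite conclusion is proved here. At every temperature with positive complexity, the dominant solutions are marginal if the constraint does not bind, and are strict minima with a spectral gap if it binds. Positivity and sticking are proved for $T\le1/20$. The gap is given by an explicit formula and tends to $0.256\ldots$ as $T\to0$.

## I. INTRODUCTION

The metastable states of the Sherrington–Kirkpatrick spin glass [1] are described by solutions of the Thouless–Anderson–Palmer (TAP) equations [2]. Bray and Moore (BM) [3] found that their mean number is exponentially large for $T<1$.

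Aspelmeier, Bray and Moore [4] observed an isolated zero eigenvalue of the Hessian at the BM saddle point. Parisi and Rizzo [5] traced it to a Ward identity, and this picture has been developed further by replica methods [6,7]. On the rigorous side, the determinant in the counting formula has been bounded [8] and evaluated [9], and states of a generalized TAP functional have been studied [10].

Plefka [11] restricted the count by both of his convergence criteria [12]. According to his numerical solution, the maximum lies on the boundary $c_2=0$ for $T\le T_1=0.367$. He concluded that nearly all states then have a vanishing Hessian eigenvalue. For magnetizations independent of the bonds, $c_2=0$ does signal such an eigenvalue [12,13]. TAP solutions, however, depend on the bonds [4,14], so the inference requires a separate calculation.

That calculation is carried out here. It confirms the complexity formula of [11] and the existence of the sticking regime, but it reverses the conclusion: **sticking removes the zero mode**. The main new steps are a Ward identity for the constrained count and a proof that the term produced by the constraint is positive at all temperatures. As in [11], all counts are annealed.

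Section II contains the spectral and counting estimates. The two theorems are proved in Section III, and Section IV summarizes what remains open.

## II. CALCULATION

Let $0<T<1$ and $\beta=1/T$. The symmetric matrix $J$ has independent centred Gaussian entries of variance $(1+\delta_{ij})/N$. The case $J_{ii}=0$ is covered at the end of this section. With $s_0$ the binary entropy and $q=|m|^2/N$, the Gibbs potential is
$$\beta G=-\frac\beta2\,m\cdot Jm-\sum_is_0(m_i)-\frac{N\beta^2}4(1-q)^2 .$$

Write $m=\tanh x$, $u=m^2$, $\Gamma=1-u$ and $D=1/\Gamma$. For a probability law $\nu$ of $x$, with average $\langle\cdot\rangle$, set
$$q=\langle u\rangle,\qquad a=\langle u\Gamma\rangle,\qquad X=\langle x^2\rangle,\qquad Y=\langle xm\rangle,$$
$$s=\beta^2q,\qquad\kappa=\beta^2(1-q),\qquad\Delta=\tfrac12(Y/q-\kappa).$$
For a vector $x\in\mathbb R^N$ these quantities refer to its empirical law $\nu_x$, and $D$ also denotes the diagonal matrix with entries $D_i$. Laws carry the weak topology. The TAP equations and the Hessian of $\beta G$ are
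$$\beta Jm=x+\kappa m,\qquad H=D+\kappa-\beta J-\frac{2\beta^2}Nmm^{\mathsf T}. \tag{1}$$

A solution is called *admissible* if
$$c_1=T^2-\langle\Gamma^2\rangle>0,\qquad c_2=T^2-2a>0 .$$
These are the criteria of [11], where $q_2=q$ and $q_4=q-a$. Note that $c_1\ge0$ implies $q\ge1-T$.

Let $\mathcal K(\nu|s)$ be the relative entropy of $\nu$ with respect to the centred Gaussian law of variance $s$. For laws with $X<\infty$ define
$$\Sigma(\nu)=T^2\Delta^2-\mathcal K(\nu|s),\qquad\Sigma_{tot}=\sup\{\Sigma(\nu):c_1\ge0,\ c_2\ge0\}. \tag{2}$$
The Gaussian mean of $e^{3x^2/8s}$ is $2$, and $Y^2\le qX$. Hence
$$\Sigma\le\log2+T^2\Delta^2-\frac{3X}{8s},\qquad\frac Xs\ge T^2(2\Delta+\kappa)^2,\qquad T^2\Delta^2\le\frac X{4s}+\frac{\beta^2}4 . \tag{3}$$
In particular $X$ is bounded on superlevel sets of $\Sigma$. The sets $\{X\le M,\ q\ge1-T\}$ are compact. On them, averages of continuous functions of at most linear growth are continuous, and $\Sigma$ is upper semicontinuous.

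To describe the spectrum, let $\omega<1$ and $\Gamma_\omega=(D-\omega)^{-1}$, and put
$$\tau(\omega)=\langle\Gamma_\omega\rangle,\qquad z(\omega)=\omega+\kappa-\beta^2\tau(\omega),\qquad k_\omega=Y-2sq+q(\omega-z(\omega)),$$
$$a_\omega=\langle m^2\Gamma_\omega\rangle,\qquad b_\omega=\langle xm\Gamma_\omega\rangle,\qquad d_\omega=\langle x^2\Gamma_\omega\rangle,$$
$$\Pi(\omega)=(q-b_\omega)^2+a_\omega(k_\omega-d_\omega). \tag{4}$$
The symbols $b,d,\Pi$ without $\omega$ denote the values at $\omega=0$. The condition $\Pi=0$ is equivalent to the zero-mode condition in Eqs. (8) and (10) of [4].

The function $z$ is strictly concave, with $z(0)=0$ and $z'(0)=\beta^2c_1$. For $c_1>0$ and $\Pi\ge0$ define
$$\gamma(\nu)=z(\omega_*),\qquad\omega_*=\sup\{\omega\in[0,1):\ \Pi(\cdot)>0\text{ and }z'>0\text{ on }[0,\omega)\}, \tag{5}$$
taking a left limit if $\omega_*=1$. Thus $\gamma>0$ if $\Pi>0$, and $\gamma=0$ if $\Pi=0$.

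**Lemma 1.** *Consider vectors with $X$ bounded and $\nu_x\to\nu$, where $c_1(\nu)\ge0$. Condition $H$ on the TAP equations at these vectors, and set $\Lambda=\langle\log D\rangle+T^2\kappa^2/2$.*

*(a) $\mathbb E(\det H)^2\le e^{2N\Lambda+o(N)}$.*

*(b) Suppose $\nu$ has full support, $c_1>0$ and $\Pi\ge0$. For every $\varepsilon>0$, the probability that $|\lambda_{\min}(H)-\gamma(\nu)|>\varepsilon$ is exponentially small in $N$. If $\Pi>0$, then also $N^{-1}\log\det H\to\Lambda$ in probability.*

The value $\Lambda$ is known from [3,8,9]. Gaussian comparison was applied to TAP Hessians in [15].

*Proof.* Let $P$ project onto $m^\perp$. The conditioning fixes $Jm$ and leaves the law of $PJP$ unchanged. Therefore, with an unconditioned $J$,
$$H=B-\beta PJP,\qquad B=D+\kappa P-\frac{xm^{\mathsf T}+mx^{\mathsf T}}{Nq}+\frac{Y-2sq}{Nq^2}\,mm^{\mathsf T}.$$

*The bulk.* Up to bounded rank, $H$ equals $D+\kappa-\beta J$. By Pastur's theorem [16], its spectral distribution converges in probability to a law $\varrho$. For $\operatorname{Im}\zeta>0$, the transform $g(\zeta)=\int(\lambda-\zeta)^{-1}d\varrho$ is the unique solution with $\operatorname{Im}g>0$ of
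$$g=\tau(\zeta-\kappa+\beta^2g).$$

Two standard consequences are needed (compare [17]). First, if $\omega<1$ and $z'(\omega)>0$, the local inverse of $z$ preserves the upper half-plane. Uniqueness then gives $g=\tau\circ z^{-1}$ near $z(\omega)$, so this point lies outside the support of $\varrho$. In particular $\varrho$ is carried by $[0,\infty)$.

Second, below the lower edge of $\varrho$ the function $\omega(\zeta)=\zeta-\kappa+\beta^2g(\zeta)$ is real and analytic with positive derivative. So $\tau$ continues analytically, with real values, across its range. If $\nu$ has full support, this range lies below $1$. Since $z(\omega(\zeta))=\zeta$, the edge is then at most $\sup_{\omega<1}z(\omega)$.

*The determinant.* For $\omega<0$, the functions
$$\int\log(\lambda-z(\omega))\,d\varrho\qquad\text{and}\qquad\langle\log(D-\omega)\rangle+\beta^2\tau^2/2$$
both have derivative $-\tau z'$, and both equal $\log|\omega|+o(1)$ at $-\infty$. Letting $\omega\uparrow0$ gives $\int\log\lambda\,d\varrho=\Lambda$.

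The Hoffman–Wielandt inequality and $\log D\le2|x|$ bound the mean square of $\log(1+|\lambda|)$ over the spectrum of $H$. Hence, for $\eta>0$,
$$N^{-1}\mathbb E\log|\det(H+i\eta)|\to\int\log|\lambda+i\eta|\,d\varrho .$$
In standard Gaussian coordinates, $\log|\det(H+i\eta)|$ has Lipschitz constant at most $\sqrt2\beta/\eta$. Gaussian concentration, the bound $|\det H|\le|\det(H+i\eta)|$ and the limit $\eta\downarrow0$ prove (a). The same uniform integrability gives the last statement of (b) once a gap is established.

*The lowest eigenvalue.* Since $\lambda_{\min}$ has Lipschitz constant $\beta\sqrt{2/N}$, it suffices to show $\mathbb E\lambda_{\min}\to\gamma$. Fix $\omega\in[0,\omega_*]$ with $\omega<1$, and put
$$K=B-z-\beta^2\tau P=D-\omega-\frac{xm^{\mathsf T}+mx^{\mathsf T}}{Nq}+\frac{k_\omega}{Nq^2}\,mm^{\mathsf T}.$$
As a form on $m^\perp$ it equals $D-\omega$, so at most one eigenvalue of $K$ is below $1-\omega$. For the vector $v=\Gamma_\omega(a_\omega x+(q-b_\omega)m)$, direct calculation gives
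$$\frac{\det K}{\det(D-\omega)}=\frac{\Pi(\omega)}{q^2},\qquad Kv=\frac{\Pi(\omega)}q\,m,\qquad m\cdot v=Nqa_\omega. \tag{6}$$
If the limit of $\Pi(\omega)$ is positive, then $K$ is positive definite. If it is zero, then $|Kv|=o(|v|)$, and the lowest eigenvalue of $K$ tends to zero. In both cases $K\succeq-o(1)$.

Let $\xi$ be a standard Gaussian vector. The increments of $y\cdot Jy$ have variance no larger than those of $2N^{-1/2}|y|\,\xi\cdot y$. Apply the Sudakov–Fernique inequality, followed by
$$2\beta N^{-1/2}|y|\,\xi\cdot y\le\beta^2\tau|y|^2+\frac{(\xi\cdot y)^2}{N\tau}.$$
This yields
$$\mathbb E\lambda_{\min}(H)\ge z(\omega)+\mathbb E\lambda_{\min}\Big(K-\frac{P\xi\xi^{\mathsf T}P}{N\tau}\Big).$$
For each $\varepsilon>0$, the quantity $N^{-1}\xi\cdot P(K+\varepsilon)^{-1}P\xi$ converges in probability to $\tau(\omega-\varepsilon)<\tau(\omega)$. So the last eigenvalue is at least $-\varepsilon$ with probability tending to one. For large $N$ it always exceeds $-\varepsilon-|\xi|^2/(N\tau)$. Thus $\liminf\mathbb E\lambda_{\min}\ge\gamma$.

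If $\gamma=\sup z$, the reverse inequality follows from the bound on the edge. Otherwise $\omega_*<1$, $\Pi(\omega_*)=0$ and $z'(\omega_*)>0$. Put $\zeta=\gamma+i\eta$ and $R=(H-\zeta)^{-1}$. Gaussian integration by parts gives
$$(B-\zeta)\,\mathbb ER-\frac{\beta^2}N\,\mathbb E\big[\operatorname{Tr}(PR)\,PR+PRPR\big]=1 .$$
Hence $(B-\zeta-\beta^2g(\zeta)P)\,\mathbb ER=1+o(1)$ in operator norm.

Now $g(\zeta)=\tau(\omega_*)+O(\eta)$. Multiplying on the left by $v^{\mathsf T}$ and using (6) gives $\liminf\|\mathbb ER\|\ge1/(C\eta)$, with $C$ independent of small $\eta$. If $\mathbb E\lambda_{\min}\ge\gamma+\varepsilon$ along a subsequence, concentration would give $\limsup\|\mathbb ER\|\le2/\varepsilon$ along it. For small $\eta$ this is a contradiction. ∎

**Lemma 2.** *(a) For a closed set $\mathcal A\subset\{c_1\ge0\}$, the mean number of solutions with $\nu_x\in\mathcal A$ has exponential rate at most $\sup_{\mathcal A}\Sigma$.*

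*(b) Let $\nu$ have a positive density, with $\Sigma(\nu)>-\infty$, $c_1>0$ and $\Pi>0$. Count the solutions with $\nu_x$ in a given neighbourhood of $\nu$ and $\lambda_{\min}>\gamma(\nu)/2$. Their mean number has rate at least $\Sigma(\nu)$. If $c_2(\nu)\ge0$, one may also require $c_2(\nu_x)>0$.*

*Proof.* The vector $Jm$ has covariance $q+mm^{\mathsf T}/N$. Insert its density in the Kac–Rice formula [18] and use $dm_i=\Gamma_i\,dx_i$. The mean count becomes
$$\frac1{\sqrt2}\int_{\nu_x\in\mathcal A}\frac{dx}{(2\pi s)^{N/2}}\;e^{N(T^2\Delta^2-X/2s)}\;\mathbb E\big[e^{-N\Lambda}|\det H|\big], \tag{7}$$
with $H$ conditioned as above. Restrictions on $\lambda_{\min}$ enter as indicators in the expectation.

By (3) and $|\det H|\le(1+\|H-D\|)^N\det D$, the integrand is at most $(C+C\sqrt X)^Ne^{-NT^2X/4}$. So the rate of the region $X>M$ tends to $-\infty$ as $M\to\infty$.

On $X\le M$, Lemma 1(a) holds uniformly by compactness. Relative to independent Gaussians of variance $\beta^2$, the remaining exponent per spin is
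$$T^2\Delta^2-\tfrac12\log q-\tfrac12T^2X(1/q-1),$$
which is bounded and upper semicontinuous. Sanov's theorem and Varadhan's upper bound give (a).

For (b), write (7) as an average over independent $x_i$ of law $\nu$, and apply the law of large numbers and Lemma 1(b). If $c_2(\nu)=0$, the event $c_2(\nu_x)>0$ has limiting probability $1/2$ by the central limit theorem. ∎

Both lemmas remain valid for $J_{ii}=0$. The covariance of $Jm$ then changes by $-2N^{-1}\operatorname{diag}(u_i)$, which multiplies its density by $e^{O(1+X)}$. Gaussian regression couples the two conditioned Hessians so that their difference has norm
$$O\big(\max_i|J_{ii}|+N^{-1/2}(1+\sqrt X+\|J\|)\big).$$
The limits of the means used above are therefore unchanged. The concentration bounds also persist, because the covariance of the conditioned matrix is still dominated by that of $J$.

## III. APPLICATIONS

### A. Total complexity

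Let $\mathcal N$ be the number of admissible solutions. A property holds for *nearly all* of them if the mean number without that property is at most $e^{-cN}\mathbb E\mathcal N$, for some $c>0$ and all large $N$.

**Theorem 1.** *Let $0<T<1$ and suppose $\Sigma_{tot}>0$. Then*
$$\lim_{N\to\infty}N^{-1}\log\mathbb E\mathcal N=\Sigma_{tot}.$$
*The maximizers in (2) form a nonempty compact set $\mathcal M$. Each has $c_1>0$ and a density*
$$p(x)\propto\exp\Big[-\frac{x^2}{2s}+\theta xm+Lu-\mu u(1-u)\Big],\qquad\theta=\frac\Delta s>0,\quad\mu\ge0. \tag{8}$$
*For each maximizer exactly one of the following holds.*

*(i) $\mu=0$. The law is an unconstrained stationary point of $\Sigma$, and $\gamma(\nu)=0$.*

*(ii) $\mu>0$. The law lies on the boundary $c_2=0$, and $\gamma(\nu)>0$.*

*For every $\varepsilon>0$, nearly all admissible solutions have $\nu_x$ within $\varepsilon$ of some $\nu\in\mathcal M$ and $|\lambda_{\min}(H)-\gamma(\nu)|\le\varepsilon$. If all maximizers are of type (ii), then nearly all admissible solutions are strict local minima of $G$, with a gap bounded below independently of $N$.*

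The exponent in (8) equals $\lambda m^2+\mu m^4-(x-\Delta m)^2/2s$ with $\lambda=L-\mu+\Delta^2/2s$. This is the single-site weight of [11], with the same multiplier $\mu$. Case (i) corresponds to the BM equations, and case (ii) is the sticking regime. The hypothesis $\Sigma_{tot}>0$ says that there are exponentially many states to discuss. It is proved for $T\le1/20$ in subsection D.

The proof occupies this subsection and the next two.

First, $c_1\ge0$ and $\Delta\le0$ imply $\Sigma\le0$. Indeed, for $\Delta\le0$ the map $x\mapsto x-\Delta m$ is increasing. If $\tilde\nu$ is the image of $\nu$, the change of variables gives
$$\Sigma=-\mathcal K(\tilde\nu|s)-\tfrac12T^2\Delta^2-\big\langle\Delta\Gamma+\log(1-\Delta\Gamma)\big\rangle\le-\tfrac12\Delta^2c_1 .$$

Since $\langle\Gamma\rangle=a+\langle\Gamma^2\rangle$, every law competing in (2) with $\Sigma>0$ therefore satisfies
$$\Delta\ge0,\qquad a\le T^2/2,\qquad\langle\Gamma\rangle\le\min(T,\,3T^2/2). \tag{9}$$
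By compactness, $\Sigma$ attains its maximum under the relaxed constraints (9). Let $\nu$ be any maximizer. It has $\Sigma>0$, and hence $\Delta>0$. It will be shown that $c_1(\nu)>0$, so that the two problems have the same maximizers.

The functional $\Sigma$ is the differential entropy plus a smooth function of $(q,X,Y)$. The partial derivatives of that function are $\ell$, $-1/2s$ and $\theta$, where
$$2q\ell=X/s-1-2\theta Y+2q\Delta .$$
Mix $\nu$ with another law obeying the two linear constraints in (9). By concavity of the entropy, $\nu$ also maximizes the entropy plus the linearization of the smooth function under these constraints.

Laws concentrated at large $|x|$ satisfy both constraints strictly. Thus there are Lagrange multipliers $\mu\ge0$ for $a$ and $\mu_0\ge0$ for $\langle\Gamma\rangle$, each vanishing unless its constraint is an equality. The Gibbs variational principle gives (8), with $L=\ell+\mu_0$.

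### B. The Ward identity

Introduce the function $r$ and the weighted average
$$r=\frac xm=\sum_{j\ge0}\frac{u^j}{2j+1},\qquad\overline F=\frac{\langle u\Gamma F\rangle}a .$$
Variances below refer to this average. Since $b=a\bar r$ and $d=a\overline{r^2}$, Eq. (4) becomes
$$\Pi=\beta^2q^2c_2+qa\,(2\Delta+\kappa-2\bar r)-a^2\operatorname{Var}r . \tag{10}$$
Only the first term appears when $m$ is independent of $J$. On the boundary $c_2=0$, the other two decide stability.

Put $V=L+\mu(2u-1)$, $\psi=\theta r+2V$ and $f=m\Gamma\psi$. Then $\psi$ is increasing in $u$, and
$$p'/p=-x/s+\theta m+f .$$
Integration by parts gives $\langle F'\rangle=-\langle Fp'/p\rangle$. Use $Y/s=2\theta q+1-q$ and the formula for $\ell$. The choices $F=m$ and $F=x$ yield
$$\langle mf\rangle=\theta q,\qquad\langle xf\rangle=2q\ell+\theta(Y-2sq). \tag{11}$$
Next take $F=f$, for which $f'=-2mf+\theta\Gamma+\Gamma^2[2L+\mu(12u-2)]$. Together with (11) this yields
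$$2Lc_1=2\mu_0T^2+\mu\big\langle\Gamma^2(12u-2)\big\rangle+\big\langle(f-\theta m)^2\big\rangle . \tag{12}$$
The last term is strictly positive, because $f\to0$ as $|x|\to\infty$.

Let $w=ar+q-b$. It is increasing in $u$, and $\bar w=q$. Multiply the two equations (11) by $q-b$ and $a$, respectively, and add. The left side is
$$a\,\overline{w\psi}=\theta[ad+(q-b)b]+2aqL+2a\mu\,\overline{w(2u-1)} .$$
Comparison with the right side gives the constrained Ward identity
$$\theta\,\Pi=2aq\mu_0+2a\mu\,\overline{w(2u-1)}\ \ge\ 2aq\mu\,(2\bar u-1). \tag{13}$$
The inequality holds because increasing functions of $u$ are positively correlated. Without constraints, (13) reduces to the zero-mode result of [4,5].

Suppose $\mu=0$. The first equation of (11) gives $2aL=\theta(q-b)$, which is positive since $r\Gamma<1$ for $x\ne0$. Then (12) gives $c_1>0$. The last constraint in (9) is therefore strict, so $\mu_0=0$, and (13) gives $\Pi=0$. This is case (i).

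### C. Stability at the boundary

Suppose now that $\mu>0$. Then $a=T^2/2$, and (9) gives $c_1\ge0$. Consequently
$$\overline D=2s,\qquad\overline{\Gamma/u}\le2,\qquad\bar\psi=2\Delta,$$
where the last relation follows from (11). Write $p'/p=m\sigma$, with $\sigma=-r/s+\theta+\Gamma\psi$. Integration by parts with $F=m\Gamma$ and $F=m^3\Gamma$ gives
$$\bar\sigma=c_1/a,\qquad\overline{u\sigma}=5\bar u-3 . \tag{14}$$

*Step 1: $\bar u>1/2$.* Let $u_0=\overline{u\Gamma}/\overline\Gamma$, so that $0\le u_0\le\bar u$. The function $(u-u_0)\Gamma$ has mean zero and changes sign once, from negative to positive. As $\psi$ is increasing, $\overline{(u-u_0)\Gamma\psi}\ge0$. Then (14) implies
$$5\bar u-3\ \ge\ \overline{(u-u_0)\sigma}\ \ge\ -\frac1s\,\overline{(u-u_0)r}. \tag{15}$$

Assume $\bar u\le1/2$. By Cauchy–Schwarz, $\overline\Gamma^{\,2}\le\overline{u\Gamma}\cdot\overline{\Gamma/u}$, so $u_0\ge\overline\Gamma/2\ge1/4$.

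For $x\ne0$, the inequality $|x|<|\sinh x|$ says $r<\sqrt D$. Also
$$1-(4u-1)^2(1-u)=u(4u-3)^2\ge0 .$$
Together these give $(4u-1)r<D$. Hence $\overline{(u-u_0)r}<\overline D/4=s/2$, and (15) yields $\bar u>1/2$, a contradiction.

By (13), it follows that $\Pi>0$.

*Step 2: $c_1>0$.* Assume $c_1=0$. Then $\langle\Gamma^2\rangle=2a$, $\kappa=3/2$ and $\bar\sigma=0$. Eq. (12) forces $12(1-\bar u)-4<0$, that is, $\bar u>2/3$.

It follows that $\operatorname{Var}u\le\bar u(1-\bar u)<2/9$. Jensen's inequality and the first five terms of the series for $r$ give $\bar r>15/11$. Set $\delta=\Delta+3/4$. Eqs. (10) and (13) imply
$$\mu<3\theta(\delta-\bar r). \tag{16}$$

The function $\sigma-2\Gamma V=-r/s+\theta+\theta\Gamma r$ is decreasing in $u$, because $\Gamma r=2x/\sinh2x$. Moreover $V=\overline V+2\mu(u-\bar u)$, with $\overline V=\Delta-\theta\bar r/2$. So (14) gives
$$\tfrac13<\overline{(u-\bar u)\sigma}\le2\,\overline{(u-\bar u)\Gamma V}\le2(2\mu-\overline V)\operatorname{Var}u .$$
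Thus $2\mu-\overline V>3/4$. With (16),
$$\delta<2\mu+\tfrac12\theta\bar r<\theta\big(6\delta-\tfrac{15}2\big).$$
Hence $\delta>5/4$ and $s=\Delta/\theta<\delta/\theta<6\delta-15/2$. In other words, $\beta^2=s+3/2<6(\delta-1)$. Now use (3) and $6\log2<4.16$:
$$\beta^2\Sigma<4.16(\delta-1)+\big(\delta-\tfrac34\big)^2-\tfrac32\delta^2=-\tfrac12(\delta-2.66)^2-0.0597<0 .$$
This contradicts $\Sigma>0$. Therefore $c_1>0$ and $\mu_0=0$, and case (ii) holds.

*Step 3: the count.* Lemma 2(a) gives the upper bound on $\mathbb E\mathcal N$. In case (ii), Lemma 2(b) gives the lower bound directly.

In case (i), replace $p$ by $p(1+\varepsilon\chi)$. Choose $\chi$ bounded and orthogonal under $\nu$ to $1$, $u$, $u\Gamma$, $xm\Gamma$ and $x^2\Gamma$, with $\langle\chi\,xm\rangle>0$. This is possible because $xm$ is not in the span of those functions. The perturbation preserves $c_1$ and $c_2$, makes $\Pi$ positive, and changes $\Sigma$ by $O(\varepsilon)$. Apply Lemma 2(b) and let $\varepsilon\downarrow0$.

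Within $X\le M$, each $\nu\in\mathcal M$ has a neighbourhood on which the exponential bound of Lemma 1(b) is uniform. Otherwise a diagonal sequence would contradict that lemma. Cover $\mathcal M$ by finitely many such open neighbourhoods.

Outside them, Lemma 2(a) and upper semicontinuity give a rate strictly below $\Sigma_{tot}$. Inside them, Cauchy–Schwarz and Lemma 1 show that an atypical $\lambda_{\min}$ costs an exponentially small factor in (7). Finally, if all maximizers are of type (ii), compactness and continuity of $z'$ and $\Pi(\omega)$ give $\inf_{\mathcal M}\gamma>0$. This proves Theorem 1. ∎

**Corollary.** *If a maximizer of type (ii) exists, then the mean number of gapped minima with $c_1>0>c_2$ is exponentially larger than $\mathbb E\mathcal N$.*

*Proof.* Replace $p$ by $p(1+\varepsilon\chi)$, with $\chi$ bounded, $\langle\chi\rangle=0$ and $\langle\chi u\Gamma\rangle=1$. Then $c_2=-2\varepsilon$, while $c_1$ and $\Pi$ remain positive for small $\varepsilon>0$. The complexity increases by $\mu\varepsilon+O(\varepsilon^2)$. Lemma 2(b) applies. ∎

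### D. Low temperatures

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $t=0.506\ldots$ be the unique solution of $t=\varphi(t)/\Phi(t)$. This constant is familiar from the count of one-spin-flip stable states [3,19].

**Theorem 2.** *For $0<T\le1/20$, one has $\Sigma_{tot}>1/10$, and every maximizer is of type (ii). Moreover, uniformly over the maximizers,*
$$\lim_{T\to0}\gamma(\nu)=t^2=0.256\ldots$$

*Proof. Positivity.* Consider the symmetric trial law with $|x|=\beta(h_0+|Z|)$. Here $Z$ is standard normal and $h_0=\frac T2\log(4\beta)\le0.11$. Put $\alpha=\sqrt{2/\pi}$. Since $\Gamma\le4e^{-2|x|}$,
$$\langle\Gamma\rangle\le T\,\mathbb Ee^{-2\beta|Z|}\le\alpha T^2/2<0.4\,T^2 .$$
Thus $c_1,c_2>0$, $\kappa<0.4$ and $q>0.999$.

Positive correlation gives $Y\ge\langle|x|u\rangle\ge q\langle|x|\rangle$, so $2T\Delta\ge\alpha+h_0-0.02$. Also
$$\mathcal K(\nu|s)=\frac{\log q-1}2+\frac{1+2\alpha h_0+h_0^2}{2q}\le\alpha h_0+\frac{h_0^2}2+0.001 .$$
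The resulting lower bound on $\Sigma$ decreases in $h_0$ and exceeds $0.102$ at $h_0=0.11$.

*Sticking.* Every maximizer now has $\Delta>\beta/\sqrt{10}$. Put $n=\overline D=q/a$. The condition $c_2\ge0$ gives $n\ge2s\ge1$. The series for $r$ shows that $r\le1+\frac12\log D$, and $r^2\le D$ was noted above. Jensen's inequality and (10) give
$$\frac\Pi{qa}\ge n-2s+2\Delta-3-\log n\ \ge\ \frac{2\beta}{\sqrt{10}}-3-\log(2\beta^2).$$
The right side is positive for $\beta\ge20$. This excludes case (i).

*The gap.* Let $T\to0$. By (3) and the preceding bound, $T\Delta$ stays between two positive constants. Also $a=T^2/2$ and $q=1-O(T^2)$.

The function $(1+\frac12\log D)^2$ is concave for $D\ge1$, so $\bar r=O(\log\beta)$ and $\overline{r^2}=O(\log^2\beta)$. Eq. (15) gives $\bar u\ge3/5-o(1)$, and (10) gives $\Pi=O(T)$. Since $\theta=O(T)$, Eq. (13) implies $\mu=O(1)$. The relation $\overline V=\Delta-\theta\bar r/2$ then gives $L=\Delta+O(1)$.

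Take a sequence along which $T\Delta\to t'$. By (8) and dominated convergence, the law of $h=T|x|$ converges, together with its mean, to the law with density proportional to $e^{-h^2/2+t'h}$ on $h>0$. Hence $TY\to t'+\varphi(t')/\Phi(t')$. On the other hand $TY=qT(2\Delta+\kappa)\to2t'$. So $t'=t$, and $T\Delta\to t$.

Under the weighted average, $\Gamma$ has density on $(0,1)$ proportional to
$$\sqrt{1-\Gamma}\;e^{-L\Gamma}\,\exp\big(-x^2/2s+\theta xm-\mu u\Gamma\big).$$
The last factor is at most $e^{\theta^2s/2}=O(1)$. It tends to one at fixed $L\Gamma$, where $x=O(\log\beta)$. Dominated convergence gives
$$\overline\Gamma=\frac{1+o(1)}\Delta,\qquad\overline{\Gamma^2}=O(T^2),\qquad\overline{\Gamma/u}=O(T).$$

Uniformly for $0\le\omega\le3/4$, one has $\Gamma_\omega=\Gamma+\omega\Gamma^2+O(\Gamma^3)$. Therefore
$$2\beta^2a_\omega=1+\frac\omega\Delta+o(T),\qquad b_\omega,\,d_\omega=O(T^2\log^2\beta),$$
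while $z(\omega)=\omega+O(T)$ and $z'(\omega)=1+O(T)$. Insertion in (4) gives
$$\Delta\,\Pi(\omega)=(T\Delta)^2-\omega+o(1)=t^2-\omega+o(1).$$
Hence $\omega_*\to t^2$ and $\gamma\to t^2$. ∎

Since $H$ is the Hessian of $\beta G$, the lowest curvature of $G$ itself is $(t^2+o(1))\,T$. The largest eigenvalue of the susceptibility matrix is thus asymptotically $\beta/t^2$. It remains finite as $N\to\infty$.

## IV. CONCLUSION

The constrained complexity of [11] is exact at the annealed level wherever it is positive, and its maximum does stick at $c_2=0$ at low temperatures. The transition to sticking, however, ends marginal stability. The dominant solutions have a zero mode while the constraint does not bind, and the gap (5) once it does. Their bulk spectrum stays away from zero in both cases, since $c_1>0$. In the sticking regime, the second criterion also excludes exponentially more gapped minima than it admits.

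These results are unconditional for $T\le1/20$. At other temperatures Theorem 1 assumes $\Sigma_{tot}>0$, which is supported by the numerical results of [11] but is not proved here. If those numerical results are accepted, the gap is present throughout $0<T<0.367$. The value and uniqueness of $T_1$ are not established here. The quenched count and the role of $c_2$ in the convergence of the expansion [12] are also not addressed.
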